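\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
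\newtheorem{remark}{Remark}

\begin{document}

\title[Conformal geometry and arbitrary plane fields]
      {Conformal geometry and plane fields\\ of arbitrary symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nurowski and Bryant attached natural conformal structures to the
plane fields with growth vectors $(2,3,5)$ and $(3,6)$. This note shows
that there is no third construction of this kind, in any rank,
dimension, or depth. If the bracket-generating plane fields with a given
Tanaka symbol carry a natural conformal structure, then either the symbol
is one of these two, or all the infinitesimal symmetries of the flat model
are homotheties of a single metric.

The proof classifies the flat models whose symmetries act conformally
but not by homotheties. They form one infinite family, with members in
every dimension $n\ge5$, given by the Monge equations $z'=B(y^{(k)},y')$.
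The models of Cartan and Bryant are its two smallest members. For every
other member, an explicit deformation shows that the conformal structure
has no natural extension to curved plane fields.

For symbols with reductive automorphism group, this gives a necessary
and sufficient condition for a natural conformal structure to exist.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In~\cite{Nurowski}, Nurowski showed that the $2$-plane fields with growth
vector $(2,3,5)$, whose equivalence problem was solved by
Cartan~\cite{Cartan}, determine conformal structures of signature~$(3,2)$.
Soon afterwards, Bryant~\cite{Bryant} showed that the $3$-plane fields
with growth vector~$(3,6)$ determine conformal structures of
signature~$(3,3)$.

A plane field can determine a conformal structure for a dull reason:
it may be so rigid that it determines an affine connection, or even a
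frame up to dilation. The two examples above are not of this kind.
The symmetry algebras of their flat models, the split form of type
$\mathrm{G}_2$ and $\mathfrak{so}(4,3)$, do not act by homotheties of any
metric. One would like to know all of the plane fields that are linked
to conformal geometry in this stronger sense.

The best earlier result is due to Doubrov and Slov\'ak~\cite{DS}. Using a
theorem of Onishchik~\cite{Onishchik} on flag manifolds, they list the
inclusions of one parabolic geometry with simple group into another on the
same manifold. The only inclusions into conformal geometry are the two
above. However, parabolic geometries account for very few plane fields.
The pointwise invariant of a bracket-generating plane field is its symbol,
a graded nilpotent Lie algebra. Symbols have moduli and cannot be listed,
and the symmetry algebra of the flat model is usually not semisimple.

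This note settles the question for all symbols. The main result,
Theorem~\ref{thm:main}, is the following dichotomy. \emph{If the plane
fields with a given symbol carry a natural conformal structure, then
either their growth vector is $(2,3,5)$ or $(3,6)$, or the conformal
structure of the flat model contains a metric for which every
infinitesimal symmetry of the model is a homothety.} Neither
semisimplicity, nor conformal flatness of the model, nor the existence of
a Cartan connection is assumed. The definitions are given
in~\S\ref{sec:natural}.

The flat models alone do not explain this dichotomy. Let $k\ge2$, and let
$B$ be a nondegenerate bilinear form on a vector space~$V$, symmetric if
$k$ is odd and skew if $k$ is even. The equation
\be\label{eq:monge}
z'=B\bigl(y^{(k)},y'\bigr),\qquad y(t)\in V,\quad z(t)\in\bbR,
\ee
defines a plane field in dimension $k\dim V+2$. In~\S\ref{sec:models} we
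show that its symmetries always preserve a unique conformal structure, and
that they are not all homotheties. Cartan's model is the case
$(k,\dim V)=(3,1)$ and Bryant's is the case~$(2,2)$. In all other cases
the symmetry algebra is an extended conformal Galilei algebra.

In~\S\ref{sec:classification} we prove that there are no other flat models
with this property (Theorem~\ref{thm:flat}). The idea is to discard most
of a Levi factor of the symmetry algebra, keeping one copy
of~$\mathfrak{sl}(2)$. The conformal structure then determines how this
copy acts on the radical.

In~\S\ref{sec:obstruction} we deform~\eqref{eq:monge} without changing its
symbol and compute the first variation that a natural conformal structure
would have to undergo. This gives a contradiction except in the two known
cases. The results are assembled in~\S\ref{sec:main}, where the homothetic
alternative is also decided completely for symbols with reductive
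automorphism group (Theorem~\ref{thm:reductive}). What is not decided is
recorded in Remark~\ref{rem:scope}.

The Lie algebras that occur are not new. Conformal Galilei algebras, their
central extensions, and the invariant Lagrangians behind~\eqref{eq:monge}
are familiar in mathematical physics~\cite{NOR,MT,GK}. Metrics on other
coset spaces, on which such algebras act by isometries, are constructed
in~\cite{CG}. For $\dim V\le2$, the algebras also arise as symmetry
algebras of plane fields of rank $2$ and~$3$~\cite{AK,DZ,DDZ}, so those
cases of Proposition~\ref{prop:prolongation} are essentially known.
Finally, Cowling and Ottazzi~\cite{CO} prove a dichotomy of a similar
shape for a different problem, that of a positive definite conformal
structure on the plane field itself.

\section{Natural conformal structures}\label{sec:natural}

\subsection{Symbols and flat models}
A \emph{symbol} is a finite-dimensional real graded Lie algebra
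\[
\m=\g_{-1}\oplus\cdots\oplus\g_{-k},\qquad \g_{-k}\ne0,
\]
that is generated by~$\g_{-1}$. Throughout, $k\ge2$, so that
$n=\dim\m\ge3$. The group of graded automorphisms is denoted
by~$\Aut(\m)$.

For a plane field $D\subset TM$, set $D^1=D$ and $D^{i+1}=D^i+[D,D^i]$.
We say that $D$ \emph{has symbol}~$\m$ if the $D^i$ are subbundles,
$D^k=TM$, and the associated graded Lie algebra is isomorphic to~$\m$ at
every point. The \emph{flat model}~$D_0$ is the left-invariant plane field
defined by~$\g_{-1}$ on the simply connected group with Lie algebra~$\m$.

The \emph{Tanaka prolongation} $\g(\m)=\bigoplus_{j\ge-k}\g_j$ is defined
inductively. For $j\ge0$, the space~$\g_j$ consists of the linear maps
$\varphi:\m\to\bigoplus_{i<j}\g_i$ of degree~$j$ that satisfy
\be\label{eq:derivation}
\varphi[x,y]=[\varphi x,y]+[x,\varphi y],
\ee
and $[\varphi,x]=\varphi x$. The algebra~$\g_0$ contains the grading
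element~$E$, which acts by~$j$ on~$\g_j$.

By Tanaka's theory~\cite{Tanaka} (see also~\cite[\S2]{Yamaguchi}),
$\g(\m)$ is realized by polynomial infinitesimal symmetries of~$D_0$, and
it contains all the infinitesimal symmetries when it has finite dimension.
In this realization, $\m$ generates the left translations, and the
elements of nonnegative degree vanish at the identity.

\subsection{Naturality}
A conformal structure will mean a line subbundle of~$S^2T^*M$ spanned by
nondegenerate forms. Any signature is allowed.

\begin{definition}[Natural conformal structures]\label{def:natural}
A \emph{natural conformal structure for}~$\m$ assigns to each plane
field~$D$ with symbol~$\m$ a conformal structure~$c(D)$ on the same
manifold, in such a way that:
\begin{enumerate}
\item $c(\phi^*D)=\phi^*c(D)$ for every local diffeomorphism~$\phi$;
\item for $D$ defined near $0\in\bbR^n$, the value~$c(D)_0$ is a smooth
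function of a jet of~$D$ at~$0$ of some fixed finite order.
\end{enumerate}
In~(2), `smooth' means locally the restriction of a smooth function on the
manifold of all jets of plane fields of that order.
\end{definition}

The constructions of Nurowski and Bryant are natural in this sense.

\subsection{Conformal pairs}\label{ssec:pairs}
If $c$ is natural, then $c(D_0)$ is preserved by every symmetry of~$D_0$.
Whenever $\g(\m)$ preserves a conformal structure it has finite dimension,
because $n\ge3$. This leads to the following algebraic notion.

\begin{definition}[Conformal pairs]
Let $\g\subset\g(\m)$ be a finite-dimensional graded subalgebra that
contains $\m$ and~$E$, and let $\p$ be its part of nonnegative degree. Let
$b$ be a nondegenerate symmetric bilinear form on $\g/\p\simeq\m$. We call
$(\g,b)$ a \emph{conformal pair} if there is a linear form~$\chi$ on~$\p$
such that
\be\label{eq:conformal}
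b\bigl([a,x],y\bigr)+b\bigl(x,[a,y]\bigr)=\chi(a)\,b(x,y)
\qquad(a\in\p,\ \ x,y\in\g).
\ee
\end{definition}

Condition~\eqref{eq:conformal} says that $\g$ preserves the conformal
class of the left-invariant metric defined by~$b$. The form~$\chi$ is
$2/n$ times the trace on~$\g/\p$. It therefore vanishes on~$[\p,\p]$ and
on elements that act nilpotently. Extend it to~$\g$ by setting it equal to
zero on~$\m$.

Taking $a=E$ and using nondegeneracy shows that $b$ pairs $\g_{-i}$ only
with $\g_{i-k-1}$. In particular,
\be\label{eq:palindrome}
\dim\g_{-i}=\dim\g_{i-k-1}\qquad(1\le i\le k).
\ee

Call the pair \emph{homothetic} if $\g$ acts by homotheties of some metric
in the conformal class. Such a metric is left-invariant, since
$\m=[E,\m]$ must act on it by isometries.

\begin{lemma}\label{lem:homothetic}
A conformal pair is homothetic if and only if $\chi$ vanishes
on~$[\g,\g]$.
\end{lemma}

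\begin{proof}
For $a\in\g$, let $f_a$ be the conformal factor of the corresponding
vector field with respect to the left-invariant metric. It is an analytic
function whose value at the identity is~$\chi(a)$, up to a fixed sign. If
all the $f_a$ are constant, then they vanish for $a\in[\g,\g]$.
Conversely, the derivative of~$f_a$ along the Killing field corresponding
to $x\in\m$ is~$\pm f_{[x,a]}$. If $\chi$ vanishes on~$[\g,\g]$, then all
derivatives of~$f_a$ vanish at the identity, so $f_a$ is constant.
\end{proof}

\section{The Galilean models}\label{sec:models}

\subsection{The algebras}
Fix $k\ge2$, a real vector space~$V$ of dimension $d\ge1$, and a
nondegenerate bilinear form~$B$ on~$V$ with
\[
B(v,u)=(-1)^{k+1}B(u,v).
\]
Thus $d$ is even when $k$ is even. Write $C^*$ for the $B$-adjoint of
$C\in\mathfrak{gl}(V)$. Let $\fc$ be the algebra of those~$C$ for which
$C+C^*$ is a scalar, and let $\Lambda\in\fc$ be the identity.

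Let $\fl\simeq\mathfrak{sl}(2,\bbR)$ have basis $T,H,F$ with
\be\label{eq:sl2}
[H,T]=2T,\qquad[H,F]=-2F,\qquad[T,F]=H.
\ee
Let $V_0,\dots,V_k$ be copies of~$V$. Write $v_i\in V_i$ for the copy
of~$v\in V$, with $v_{k+1}=0$. The space
$\fh=V_0\oplus\cdots\oplus V_k\oplus\bbR Z$ is a Heisenberg algebra with
center~$\bbR Z$ under the bracket
\be\label{eq:heis}
[u_i,v_j]=(-1)^i\,\delta_{i+j,k}\,B(u,v)\,Z .
\ee
The direct sum $\fl\oplus\fc$ acts on~$\fh$ by the derivations
\be\label{eq:action}
\begin{gathered}
{}[T,v_i]=v_{i+1},\qquad[H,v_i]=(2i-k)\,v_i,\qquad
[F,v_i]=i(k{+}1{-}i)\,v_{i-1},\\
[\fl,Z]=0,\qquad[C,v_i]=(Cv)_i,\qquad[C,Z]=(C+C^*)\,Z .
\end{gathered}
\ee
Let $\g(k,V)=(\fl\oplus\fc)\ltimes\fh$. Grade it by
$E=-\frac12(H+k\Lambda)$, so that $T$, $F$, $v_i$, and~$Z$ have degrees
$-1$, $1$, $-i$, and~$-k$. Its negative part
\[
\m(k,V)=\bbR T\oplus V_1\oplus\cdots\oplus V_k\oplus\bbR Z
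\]
is a symbol of dimension~$kd+2$. Its graded pieces have dimensions
$d{+}1,d,\dots,d,d{+}1$. No nonzero element of degree $0$ or~$1$ commutes
with~$\m(k,V)$, so $\g(k,V)$ is a subalgebra of the Tanaka prolongation.

For $(k,d)=(3,1)$ and $(k,d)=(2,2)$, the graded dimensions are $2,1,2$ and
$3,3$. These two symbols are therefore the free nilpotent algebras that
belong to the growth vectors $(2,3,5)$ and~$(3,6)$. Call these two cases
\emph{exceptional}.

\subsection{An invariant quadratic form}
Define a symmetric bilinear form on~$\m(k,V)$ by
\be\label{eq:b}
b(T,Z)=-k,\qquad b(u_i,v_j)=(-1)^i\,ij\,\delta_{i+j,k+1}\,B(u,v),
\ee
all other pairings being zero. It is nondegenerate.

\begin{proposition}\label{prop:form}
The pair $\bigl(\g(k,V),b\bigr)$ is conformal and is not homothetic. Up to
a factor, $b$ is the only form that makes a conformal pair with~$\g(k,V)$.
\end{proposition}

\begin{proof}
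Equation~\eqref{eq:conformal} is immediate for $H$ and for $C\in\fc$, with
$\chi(H)=2$ and $\chi(C)=C+C^*$. For $w_0\in V_0$, the only case to check is
\be\label{eq:w0skew}
b\bigl([w_0,T],v_k\bigr)+b\bigl(T,[w_0,v_k]\bigr)
=-b(w_1,v_k)+B(w,v)\,b(T,Z)=0 .
\ee
For~$F$, the only cases to check are
\be\label{eq:Fskew}
i(j-1)\,b(u_{i-1},v_j)+j(i-1)\,b(u_i,v_{j-1})=0
\qquad(i+j=k+2,\ \ i,j\ge2).
\ee
Both follow from~\eqref{eq:b}. Since $\chi\bigl([T,F]\bigr)=2$, the pair
is not homothetic.

If $b$ is any form that makes a conformal pair, then homogeneity under
$\Lambda$ and~$E$ forces it to pair $T$ only with~$Z$ and $V_i$ only
with~$V_{k+1-i}$. Equations \eqref{eq:w0skew} and~\eqref{eq:Fskew} then
determine it from~$b(T,Z)$.
\end{proof}

\subsection{Prolongation}\label{ssec:prolongation}
Suppose that $(k,d)$ is not exceptional. Then the hyperplane
$V_1\subset\g_{-1}$ is determined by the Lie algebra structure, as follows.
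Let $x\in\g_{-1}$, and consider the map $\ad x$ on~$\g_{-1}$ if $k=2$, or
the map $(\ad x)^2$ on~$\g_{-1}$ if $k\ge3$. If $x\notin V_1$, this map
has rank at least~$d$. If $x\in V_1$, it has rank at most $2$, $1$, or~$0$,
according as $k=2$, $k=3$, or $k\ge4$. In each case this is less than~$d$.
The same description is valid over~$\bbC$.

\begin{proposition}\label{prop:prolongation}
If $(k,d)$ is not exceptional, then the Tanaka prolongation of $\m(k,V)$
is~$\g(k,V)$.
\end{proposition}

\begin{proof}
A derivation of degree~$0$ preserves~$V_1$. After subtracting an element
of $\bbR H+V_0$, it kills~$T$, and so it acts on all the~$V_i$ by one
endomorphism~$C$. By~\eqref{eq:heis}, it preserves~$\bbR Z$ and $C$ lies
in~$\fc$. This settles degree~$0$.

In degrees $1$ and~$2$, we may assume that $\varphi$ is an eigenvector of
$\ad\Lambda$, with eigenvalue~$\ell$. The eigenvalues of $\ad\Lambda$ on
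$\fl\oplus\fc$, $V_i$, and~$Z$ are $0$, $1$, and~$2$, which leaves five
cases. In each, we apply~\eqref{eq:derivation} to $[T,v_i]=v_{i+1}$ and to
some of the vanishing brackets of~$\m(k,V)$.

\emph{Degree $1$, $\ell=1$.} Here $\varphi T=w_0$ and $\varphi v_1=0$, so
all the $\varphi v_i$ vanish. Then $[T,v_k]=0$ gives $B(w,v)=0$ for
all~$v$, so $w=0$.

\emph{Degree $1$, $\ell=0$.} After subtracting a multiple of~$F$, we have
$\varphi T=C\in\fc$ and $\varphi v_1=(Av)_0$ for some
$A\in\mathfrak{gl}(V)$. Hence
$\varphi v_i=\bigl((A+(i{-}1)C)v\bigr)_{i-1}$. Now $[T,v_k]=0$ gives
$A=-kC$, and $[u_1,v_k]=0$ gives $C^*=kC$. Thus $C=k^2C$, and $C=A=0$.

\emph{Degree $1$, $\ell=-1$.} Here $\varphi T=0$ and
$\varphi v_1=\mu(v)H+C_v$, with $\mu\in V^*$ and $C_v\in\fc$. Hence
$\varphi v_2=-2\mu(v)T$ and $\varphi v_i=0$ for $i\ge3$. The element
$\varphi Z\in V_{k-1}$ commutes with~$T$, so it vanishes. Then $[u_1,Z]=0$
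gives $\tr C_u=0$, while $[u_1,v_k]=0$ gives
\[
k\,\mu(u)\,v+C_uv+2\,\delta_{k,2}\,\mu(v)\,u=0 .
\]
Taking the trace in~$v$ yields $\mu=0$, and then $C_u=0$.

\emph{Degree $2$, $\ell=0$.} Here $\varphi T=aF$ and $\varphi v_1=0$. The
relation $[T,v_k]=0$ gives $a\sum_{i=1}^k i(k{+}1{-}i)=0$, so $a=0$.

\emph{Degree $2$, $\ell=-1$.} Here $\varphi T=0$ and
$\varphi v_1=\mu(v)F$. Hence $\varphi v_2=\mu(v)H$,
$\varphi v_3=-2\mu(v)T$, and $\varphi v_i=0$ for $i\ge4$. If $k=2$, then
$v_3=0$, so $\mu=0$. If $k\ge3$, then $[v_1,v_k]=0$ gives
$(k+2\delta_{k,3})\mu(v)v=0$, so again $\mu=0$.

Thus $\g_1=\bbR F$ and $\g_2=0$, and all higher terms vanish as well.
\end{proof}

\begin{corollary}[Conformal structures on the models]\label{cor:models}
For every $k$ and~$V$, the flat model with symbol~$\m(k,V)$ has exactly one
conformal structure that is preserved by all of its infinitesimal
symmetries. It is given by~\eqref{eq:b}, and it is not homothetic.
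\end{corollary}

\begin{proof}
Existence follows from Propositions \ref{prop:form}
and~\ref{prop:prolongation} in the non-exceptional cases, and from
\cite{Nurowski} and~\cite{Bryant} in the exceptional ones. The remaining
claims follow from Proposition~\ref{prop:form}.
\end{proof}

\section{The classification of flat models}\label{sec:classification}

Let $(\g,b)$ be a conformal pair over an arbitrary symbol~$\m$, and let
$\fr$ be the radical of~$\g$. By a theorem of Mostow~\cite{Mostow}, a
completely reducible group of automorphisms of~$\g$ preserves some Levi
factor. Applying this to the group generated by~$\ad E$ gives a graded
Levi factor~$\fs$.

Recall that $[\g,\g]=\fs+[\g,\fr]$ and that the elements of~$[\g,\fr]$ are
$\ad$-nilpotent. Since $[\g,\fr]$ is graded, it follows that
\be\label{eq:chinil}
\chi\bigl([\g,\fr]\bigr)=0 .
\ee
If $\fs\subset\g_0$, then $\chi$ also vanishes on $\fs=[\fs,\fs]$, and the
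pair is homothetic by Lemma~\ref{lem:homothetic}. Assume from now on that
$\fs\not\subset\g_0$, and complexify everything.

\subsection{Reduction to $\mathfrak{sl}(2)$}
The grading of~$\fs$ is given by a semisimple element $E_{\fs}\in\fs$.
Choose a Cartan subalgebra that contains~$E_{\fs}$, and choose simple
roots of nonnegative degree. The negative part of~$\fs$ is a nonzero
quotient of~$\m$, so $\fs_{-1}\ne0$. Hence some simple root~$\alpha$ has
degree~$1$.

Let $\fq\subset\fs$ be the parabolic subalgebra spanned by the Cartan
subalgebra, the negative root spaces, and the root space of~$\alpha$. The
graded subalgebra $\fq+\fr$ contains~$\m$. It also contains~$E$, because
$E-E_{\fs}$ commutes with~$\fs$ and hence lies in~$\fr$.

Replacing $\g$ by $\fq+\fr$ changes neither $\m$ nor~$b$. We may therefore
assume that
\[
\g=\fl\oplus\fr,
\]
where $\fr$ is the new radical and $\fl$ is spanned by elements
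$T\in\g_{-1}$, $H\in\g_0$, and $F\in\g_1$ that satisfy~\eqref{eq:sl2}.
Note that $\g_{-i}\subset\fr$ for $i\ge2$. The element
\[
L=E+\tfrac12H
\]
commutes with~$\fl$, and $\ad L$ is diagonalizable.

\subsection{An invariant $2$-form}
The operator that $F$ induces on~$\g/\p$ is skew, so its image is the
orthogonal complement of its kernel. This image does not contain~$T$,
since $[F,\g_{-2}]\subset\fr$. Consequently there is a $Z\in\g_{-k}$ with
\[
b(T,Z)=1,\qquad[F,Z]\in\p .
\]
Because $k\ge2$, the element $[F,Z]$ has negative degree, so it vanishes.
Also, $[T,Z]\in\g_{-k-1}=0$. Thus $Z$ commutes with~$\fl$. Replacing $Z$
by a multiple of one of its components, we may assume that it is an
eigenvector of~$\ad L$.

Equation~\eqref{eq:conformal}, applied to $H$, $T$, and~$Z$, now gives
\be\label{eq:chiH}
\chi(H)=2 .
\ee
Since $H=[T,F]$, the original pair is not homothetic.

Consider the linear form $\zeta(x)=b(T,x)$ on~$\g$. By
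\eqref{eq:conformal} and~\eqref{eq:chiH},
\[
\zeta\bigl([F,x]\bigr)=b(H,x)=0,\qquad
\zeta\bigl([H,x]\bigr)=2\,b(T,x)-b(2T,x)=0 .
\]
In a finite-dimensional $\fl$-module, a vector that is killed by $F$
and~$H$ is invariant. Hence $\zeta$ is $\fl$-invariant, and so is the
$2$-form
\[
\omega(x,y)=\zeta\bigl([x,y]\bigr).
\]

\subsection{The structure of the radical}
Decompose $\fr$ into irreducible modules for $\fl\oplus\bbC L$, with
$\bbC Z$ as one summand. Every summand is graded, since $E=L-\frac12H$.

Let $U$ be a summand that is not contained in~$\p$. It has a homogeneous
basis $u_0,\dots,u_m$ with
\[
[T,u_i]=u_{i+1},\qquad[H,u_i]=(2i-m)\,u_i .
\]
The degree drops by one at each step. So $U\cap\p$ is spanned by
$u_0,\dots,u_{a-1}$ for some $a=a(U)$ with $0\le a\le m$.

Suppose that $a\ge1$. Then $u_{a-1}\in\g_0$ and $u_a\in\g_{-1}$. Moreover
$U=[\fl,U]$, so $\chi(u_{a-1})=0$ by~\eqref{eq:chinil}.
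Equation~\eqref{eq:conformal}, applied to $u_{a-1}$, $T$, and~$y$, becomes
\be\label{eq:key}
b(u_a,y)=\omega(u_{a-1},y).
\ee
Choose $y\in\g_{-k}$ for which the left side is nonzero. If $a\ge2$, the
right side is
\[
\omega\bigl([T,u_{a-2}],y\bigr)=-\omega\bigl(u_{a-2},[T,y]\bigr)=0,
\]
a contradiction. Therefore $a(U)$ is $0$ or~$1$.

The trace of~$H$ on $U/(U\cap\p)$ is $\sum_{i=a}^m(2i-m)$, which is $a$
times the dimension of this quotient. Let $n_a$ be the total dimension of
the quotients with $a(U)=a$. Including the contribution of~$T$, we find
that $\g/\p$ has dimension $1+n_0+n_1$ and that $H$ has trace $2+n_1$ on
it. These numbers are equal by~\eqref{eq:chiH}. Hence $n_0=1$, so $\bbC Z$
is the only summand with $a=0$.

Let $d$ be the number of summands with $a=1$. In each of them, $u_i$ has
degree~$-i$, so $m\le k$. Now $\dim\g_{-1}=d+1$, while $\dim\g_{-k}-1$ is
the number of these summands that have $m=k$. By~\eqref{eq:palindrome},
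they all have $m=k$. Their sum is thus $V_0\oplus\cdots\oplus V_k$, where
the $V_i$ are copies of a space~$V$ of dimension~$d$ and
$[T,v_i]=v_{i+1}$. We have shown that
\[
\m=\bbC T\oplus V_1\oplus\cdots\oplus V_k\oplus\bbC Z .
\]

It remains to find the brackets. The element~$Z$ is central in~$\m$
because it has degree~$-k$. The eigenvalues of $\ad L$ on $T$, $V_i$,
and~$Z$ are $0$, $-k/2$, and~$-k$. Hence
\[
[u_i,v_j]=\omega(u_i,v_j)\,Z\qquad(i,j\ge1).
\]
The invariance of~$\omega$ under $H$ and~$T$ gives
\[
\omega(u_i,v_j)=(-1)^i\,\delta_{i+j,k}\,B(u,v),
\qquad\text{where }B(u,v)=\omega(u_0,v_k).
\]
Since $\omega$ is skew, $B(v,u)=(-1)^{k+1}B(u,v)$. By~\eqref{eq:key}, we
have $B(u,v)=b(u_1,v_k)$, while $b(u_1,Z)=0$ by homogeneity under~$L$. So
$B$ is nondegenerate. Thus the complexified symbol is the complex
algebra~$\m(k,V)$.

\subsection{Real forms}
We now return to the real pair.

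\begin{theorem}\label{thm:flat}
A conformal pair $(\g,b)$ over a symbol~$\m$ is homothetic if and only if
a graded Levi factor of~$\g$ lies in~$\g_0$. If it is not homothetic,
then $\m\simeq\m(k,V)$ for some $V$ and~$B$.

In particular, the infinitesimal symmetries of a flat model preserve a
conformal structure, without being homotheties of a metric in it, if and
only if its symbol is one of the~$\m(k,V)$.
\end{theorem}

\begin{proof}
In view of the preceding calculation and Corollary~\ref{cor:models}, it
suffices to show that a graded real form of a complex $\m(k,V)$ is a
real~$\m(k,V)$. In the exceptional cases, the real form is free nilpotent,
so it is unique.

In the other cases, $V_1$ is defined over~$\bbR$ by the description
in~\S\ref{ssec:prolongation}. The dilations and $\exp(\ad V_0)$ together
act transitively on $\g_{-1}\setminus V_1$, so we may take $T$ to be real.
Then $V_i=(\ad T)^{i-1}V_1$ and $\bbC Z=[V_1,V_{k-1}]$ are defined
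over~$\bbR$. Rescaling $Z$ to be real makes $B$ real.
\end{proof}

\begin{remark}[The parabolic case]
Suppose that $\g$ is semisimple. Then the pair is not homothetic, so
$\m\simeq\m(k,V)$. A subalgebra of~$\g(k,V)$ that contains~$\m(k,V)$ meets
$\fh$ in a nonzero solvable ideal. By Proposition~\ref{prop:prolongation},
$(k,d)$ must therefore be exceptional. This recovers the two symbols in the
conformal part of the list in~\cite{DS}, without the theory of flag
manifolds.
\end{remark}

\section{Deformations and an obstruction}\label{sec:obstruction}

In this section $\m=\m(k,V)$, and $b$ is the form~\eqref{eq:b}.

\subsection{Coordinates}
Use coordinates $t,z\in\bbR$ and $y_1,\dots,y_k\in V$, and write
$v{\cdot}\partial_i$ for the derivative with respect to~$y_i$ in the
direction~$v$. With the convention $y_0=0$, set
\[
\hat T=\partial_t+\sum_{i=2}^k y_{i-1}{\cdot}\partial_i\,,\qquad
\hat v_i=v{\cdot}\partial_i+(-1)^{i-1}B(v,y_{k-i})\,\partial_z
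\quad(1\le i\le k).
\]
Then $[\hat v_i,\hat T]=\hat v_{i+1}$ and
$[\hat u_i,\hat v_j]=2(-1)^i\delta_{i+j,k}B(u,v)\,\partial_z$. So
$-\hat T$, $\hat v_i$, and~$2\partial_z$ are the left-invariant fields
$T$, $v_i$, and~$Z$. At the origin, $v_i$ is simply~$v{\cdot}\partial_i$.

The flat model~$D_0$ is annihilated by the forms
\[
\theta_i=\d y_i-y_{i-1}\,\d t\quad(2\le i\le k),\qquad
\sigma=\d z-B(\d y_1,y_{k-1}).
\]
Write $y=y_k$, and let a prime denote the derivative along integral curves
parametrized by~$t$. For~$D_0$ one has $y^{(j)}=y_{k-j}$ when $j<k$, and
$\sigma=0$ is equation~\eqref{eq:monge}. The restriction of a $1$-form
to~$D_0$ is determined by its value on these curves, which is an
expression affine in~$y^{(k)}$. For two such expressions, write $p\equiv q$
if $p-q$ is the derivative of a function of $(t,y_1,\dots,y_k,z)$ that
vanishes at the origin together with its differential.

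For $w\in V$, define a vector field~$X$ by
\be\label{eq:X}
X(t)=0,\qquad X(y_i)=\frac{t^i}{i!}\,w,\qquad
X(z)=2B(w,y)+\sum_{i=1}^{k-1}\frac{(-t)^i}{i!}\,B\bigl(w,y^{(i)}\bigr).
\ee
It preserves each~$\theta_i$. The derivative of the last expression
telescopes to
\[
X(z)'=B(w,y')+B\bigl(y^{(k)},X(y_{k-1})\bigr),
\]
so $X$ is a symmetry of~$D_0$. Reading off the terms in $\d z$
and~$\d y_k$ gives
\be\label{eq:LXsigma}
\cL_X\sigma=2B(w,\theta_k)\mod\theta_2,\dots,\theta_{k-1}.
\ee

The field~$X$ vanishes at the origin. Its linear part is nilpotent, and
it kills the subspace
\[
K_w=V_1\oplus\cdots\oplus V_{k-1}\oplus\{\,v_k\mid B(w,v)=0\,\}.
\]

\subsection{The first variation}
A smooth family~$D_\epsilon$ of plane fields through~$D_0$ has a first
variation~$\psi$, which is a section of $\Hom(D_0,TM/D_0)$. Call $\psi$
\emph{admissible} if it comes from a family in which every~$D_\epsilon$
has symbol~$\m$ near the origin.

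Let $W$ be a vector field that vanishes at the origin, with linear
part~$N$. Its flow produces an admissible variation~$\psi_W$. Set
\[
\Omega(x_1,x_2)=b(Nx_1,x_2)+b(x_1,Nx_2).
\]

\begin{lemma}\label{lem:obstruction}
Suppose that $\m$ has a natural conformal structure. Let $\psi$ be
admissible, and suppose that $\cL_X\psi$ is a nonzero constant multiple
of~$\psi_W$. Then $\Omega(x_1,x_2)=0$ whenever $x_1,x_2\in K_w$ and
$b(x_1,x_2)=0$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:models}, $c(D_0)_0$ is spanned by~$b$. Differentiate
at~$D_0$ the smooth function in Definition~\ref{def:natural}. This gives a
linear map~$\dot c$ from finite jets of variations to $S^2\m^*/\bbR b$. On
an admissible variation, it computes the derivative of~$c(D_\epsilon)_0$.
Since $b(x_1,x_2)=0$, the number $\dot c(\psi)(x_1,x_2)$ is well defined.

The flow~$\Phi_s$ of~$X$ fixes the origin, $D_0$, $x_1$, and~$x_2$. It also
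fixes~$b$, since its differential at the origin is conformal and unipotent.
By naturality, $\dot c(\Phi_s^*\psi)(x_1,x_2)$ is independent of~$s$. Hence
$\dot c(\cL_X\psi)(x_1,x_2)=0$. On the other hand, naturality applied to
the flow of~$W$ gives $\dot c(\psi_W)(x_1,x_2)=\pm\Omega(x_1,x_2)$.
\end{proof}

\subsection{Some trivial variations}
Denote by $(f,h)$ the variation that leaves $\theta_2,\dots,\theta_{k-1}$
unchanged and replaces the remaining equations by
\be\label{eq:fh}
y_k'=y_{k-1}+\eta f,\qquad z'=B(y_1',y_{k-1})+\eta h,
\ee
where $\eta$ is the parameter.

\begin{lemma}\label{lem:trivial}
Let $a\in\bbR$ and $A,C,R\in\mathfrak{gl}(V)$. Suppose that
\[
f\equiv Ay,\qquad
h\equiv a\,t\,B\bigl(y^{(k)},y'\bigr)+B\bigl(Ry^{(k-1)},y'\bigr),
\]
that $C+C^*=-a$, and that $S=R+kC-A-C^*+A^*$ is a scalar. Then
$(f,h)=\pm\psi_W$ for a vector field~$W$ vanishing at the origin for which
\be\label{eq:Omega}
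\begin{aligned}
(-1)^i\,\Omega(u_i,v_j)
&=i(j-1)\,B\bigl(u,((i{-}1)C-A)v\bigr)\\
&\qquad-j(i-1)\,B\bigl(((j{-}1)C-A)u,v\bigr)
\end{aligned}
\ee
whenever $i+j=k+2$ and $2\le i,j\le k$.
\end{lemma}

\begin{proof}
Write $f=Ay+f_1'$, where $f_1$ and $\d f_1$ vanish at the origin. Put
$\phi=tCy'+(C-A)y$, so that
\[
\phi^{(j-1)}=tCy^{(j)}+(jC-A)\,y^{(j-1)}.
\]
Define
\[
W(t)=0,\qquad W(y_k)=tCy+f_1,\qquad
W(y_{k-j})=\phi^{(j-1)}\quad(1\le j<k),
\]
and let $W(z)=\gamma$ be a function still to be chosen. Substitute
$x+\eta W(x)$ for each coordinate~$x$ in the varied equations, and work
modulo~$\eta^2$. Since $W(y_k)'=\phi+f$, the result is the system~$D_0$,
provided that
\[
\gamma'=B\bigl(\phi^{(k-1)},y'\bigr)+B\bigl(y^{(k)},\phi\bigr)+h .
\]

After $h$ is replaced by the equivalent expression in the hypothesis, the
terms on the right that contain~$t$ cancel, because $C+C^*=-a$. One
integration by parts shows that the rest is equivalent to
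$B(Sy^{(k-1)},y')$. After $k-2$ integrations by parts,
\[
B\bigl(y^{(k-1)},y'\bigr)\equiv(-1)^kB\bigl(y',y^{(k-1)}\bigr)
=-B\bigl(y^{(k-1)},y'\bigr).
\]
As $S$ is a scalar, a suitable $\gamma$ therefore exists, and it can be
chosen to vanish at the origin together with its differential.

The linear part of~$W$ sends $u_i$ to
$\bigl(((k{+}1{-}i)C-A)u\bigr)_{i-1}$ for $i\ge2$.
Formula~\eqref{eq:Omega} now follows from~\eqref{eq:b}.
\end{proof}

\subsection{Three deformations}
In each case, $\cL_X\psi$ is found by pulling back the equations
of~$D_\epsilon$ by the flow~$\Phi_s$ of~$X$ and taking the coefficient
of~$\epsilon s$.

\subsubsection{The main case}\label{sssec:main}
Let $k\ge3$ and $e\in V$. Replace $\theta_k$ by
$\theta_k-\epsilon\,z\,e\,\d t$. The new plane field is spanned by the
$\hat v_1$ and $\hat T_\epsilon=\hat T+\epsilon z\,e{\cdot}\partial_k$. Set
\[
\hat v_i^{\,\epsilon}=\hat v_i
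+(-1)^i(i-1)\,\epsilon\,B(v,y_{k+1-i})\,e{\cdot}\partial_k .
\]
Direct calculation gives
$[\hat v_i^{\,\epsilon},\hat T_\epsilon]=\hat v_{i+1}^{\,\epsilon}$ for
$i<k$, and
$[\hat u_i^{\,\epsilon},\hat v_j^{\,\epsilon}]=[\hat u_i,\hat v_j]$ for
$i+j\le k$. Together with $\hat T_\epsilon$ and~$\partial_z$, these fields
give a frame near the origin. The symbol is therefore still~$\m$, and the
variation~$\psi$ is admissible.

Put $\tau=B(w,e)$ and $A_0u=B(w,u)\,e$. By~\eqref{eq:LXsigma},
$\cL_X\psi=(f,h)$ with
\[
f=X(z)\,e,\qquad h=-2\tau z .
\]
Integration by parts shows that each term of the sum in~\eqref{eq:X} is
equivalent to~$B(w,y)$. Since also $z\equiv-tz'$, we have
\[
f\equiv(k+1)A_0\,y,\qquad h\equiv2\tau\,t\,B\bigl(y^{(k)},y'\bigr).
\]
Lemma~\ref{lem:trivial} applies with
\[
a=2\tau,\qquad A=(k+1)A_0,\qquad R=0,\qquad C=-\tau+A_0-A_0^*,
\]
for which $S=-(k-1)\tau$.

Suppose first that $d\ge2$. Choose nonzero $w,v\in V$ with $B(w,v)=0$, so
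that $A_0v=0$. Formula~\eqref{eq:Omega}, with $(i,j)=(2,k)$, reduces to
\[
\Omega(u_2,v_k)=(k-1)(k-2)\,B(w,e)B(u,v)+2\,B(w,u)B(e,v).
\]
Choose $e$ so that $B(w,e)$ and $B(e,v)$ are both nonzero, and take $u=e$.
Then
\be\label{eq:obs1}
\Omega(e_2,v_k)=(k^2-3k+4)\,B(w,e)\,B(e,v)\ne0 .
\ee

Suppose next that $d=1$ and $k\ge7$. Take $w$, $e$, and~$v$ nonzero. Then
$\tau\ne0$, $A=(k+1)\tau$, and $C=-\tau$. Formula~\eqref{eq:Omega}, with
$(i,j)=(3,k-1)$, gives
\be\label{eq:obs2}
\begin{aligned}
-\Omega(v_3,v_{k-1})
&=\bigl(2(k-1)(2k-1)-3(k-2)(k+3)\bigr)\,\tau\,B(v,v)\\
&=(k-4)(k-5)\,\tau\,B(v,v)\ne0 .
\end{aligned}
\ee

\subsubsection{The case $k=2$, $d\ge4$}
Choose linearly independent $w,u\in V$ with $B(w,u)=0$. Choose
$\lambda,\nu\in V^*$ with $\lambda(w)=0$ and $\lambda(u)=\nu(w)=1$. Replace
$\sigma$ by $\d z-\beta_\epsilon$, where
\[
\beta_\epsilon=B(\d y_1,y_1)+\epsilon\,\lambda(y_1)^2\,\nu(\d y_1).
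\]
The effect on the symbol is to replace~$B$ by $-\frac12\d\beta_\epsilon$.
This is a symplectic form on~$V$ near the origin, so the variation is
admissible.

Since $X(y_1)=tw$, we have $\cL_X\psi=\bigl(0,\lambda(y')^2\bigr)$.
Define~$R$ by $B(R\,\cdot\,,\cdot)=\lambda\otimes\lambda$, so that
$R^*=-R$. Lemma~\ref{lem:trivial} applies with $a=0$, $A=0$, and $C=-R/3$,
for which $S=0$. It gives
\be\label{eq:obs3}
\Omega(u_2,u_2)=-4\,B(Cu,u)=\tfrac43\ne0 .
\ee

\subsubsection{The case $k=5$, $d=1$}
After rescaling~$Z$, we may take $V=\bbR$ and $B(u,v)=uv$. Replace the
coordinate~$z$ by $z-y^{(4)}y'+y'''y''$. This changes neither the
coordinate vectors at the origin nor the linear part of~$X$, and it turns
\eqref{eq:monge} into $z'=(y''')^2$. Deform this equation to
\[
z'=G(y'''),\qquad G(p)=p^2+\epsilon p^3 .
\]
Here $y'''=y_2$. Starting with~$\partial_1$ and bracketing repeatedly with
$\hat T+G(y_2)\partial_z$ gives the five fields
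\[
\partial_1,\quad\partial_2,\quad\partial_3+G_p\,\partial_z,\quad
\partial_4-y_1G_{pp}\,\partial_z,\quad\partial_5+y_1^2G_{ppp}\,\partial_z .
\]
The first commutes with the second and the third. The bracket of the second
with the third is~$G_{pp}\partial_z$, and that of the first with the fourth
is~$-G_{pp}\partial_z$. Since $G_{pp}\ne0$ near the origin, the variation
is admissible.

Because $X(y''')=t^2/2$, the variation $\cL_X\psi$ adds
$\frac32t^2(y''')^2$ to~$z'$ and changes nothing else. Let $W$ be the
prolongation of $3t^3\partial_t+5t^2y\,\partial_y$ to the derivatives
of~$y$. It is given by $W(y^{(j+1)})=W(y^{(j)})'-9t^2y^{(j+1)}$, that is,
\[
\begin{aligned}
W(y')&=10ty-4t^2y', &
W(y''')&=12y'-24ty''-22t^2y''',\\
W(y'')&=10y+2ty'-13t^2y'',\quad &
W(y^{(4)})&=-12y''-68ty'''-31t^2y^{(4)}.
\end{aligned}
\]
Set $W(z)=24\bigl(y'y''-t(y'')^2\bigr)$. Then $W$ preserves the span of
the~$\theta_i$, and
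\[
W(z)'-2y'''\,W(y''')-9t^2(y''')^2=35\,t^2(y''')^2 .
\]
So $\cL_X\psi$ is a nonzero multiple of~$\psi_W$. With $v=1$, the linear
part of~$W$ sends $v_4$ to~$12v_2$. Hence
\be\label{eq:obs4}
\Omega(v_4,v_4)=24\,b(v_2,v_4)=192\ne0 .
\ee

\begin{proposition}\label{prop:nogo}
If $(k,d)$ is not exceptional, then $\m(k,V)$ has no natural conformal
structure.
\end{proposition}

\begin{proof}
Since $d$ is even when $k$ is even, the non-exceptional cases are:
$k\ge3$ with $d\ge2$; $k\ge7$ with $d=1$; $k=2$ with $d\ge4$; and
$(k,d)=(5,1)$. These are covered by \eqref{eq:obs1}, \eqref{eq:obs2},
\eqref{eq:obs3}, and~\eqref{eq:obs4}, respectively. In each of these
equations, the two arguments of~$\Omega$ lie in~$K_w$ and are
$b$-orthogonal. A natural conformal structure would thus contradict
Lemma~\ref{lem:obstruction}.
\end{proof}

\section{The two exceptional geometries}\label{sec:main}

The preceding sections combine to give the main result.

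\begin{theorem}\label{thm:main}
Let $\m$ be any symbol of depth at least~$2$, and let $c$ be a natural
conformal structure for~$\m$. Then exactly one of the following holds.
\begin{enumerate}
\item The plane fields with symbol~$\m$ are those with growth vector
$(2,3,5)$ in dimension~$5$, or those with growth vector~$(3,6)$ in
dimension~$6$.
\item The conformal structure~$c(D_0)$ of the flat model contains a
left-invariant metric for which every infinitesimal symmetry of~$D_0$ is a
homothety.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\S\ref{ssec:pairs}, the structure $c(D_0)$ defines a conformal pair
$\bigl(\g(\m),b\bigr)$, and $\g(\m)$ is the full algebra of infinitesimal
symmetries. If the pair is homothetic, then (2) holds. If not, then
$\m\simeq\m(k,V)$ by Theorem~\ref{thm:flat}, and $(k,d)$ is exceptional by
Proposition~\ref{prop:nogo}, so (1) holds. By Corollary~\ref{cor:models},
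the two alternatives exclude each other.
\end{proof}

When the structure group is reductive, the second alternative can be
described exactly.

\begin{theorem}\label{thm:reductive}
Suppose that $\Aut(\m)$ acts completely reducibly on~$\m$. Then $\m$ has a
natural conformal structure if and only if one of the following holds.
\begin{enumerate}
\item The growth vector is $(2,3,5)$ or~$(3,6)$.
\item The first prolongation~$\g_1$ vanishes, and $\Aut(\m)$ preserves a
nondegenerate quadratic form on~$\m$ up to scale.
\end{enumerate}
In case~{\upshape(2)}, every plane field with symbol~$\m$ also has a
canonical affine connection.
\end{theorem}

\begin{proof}
Suppose that a natural conformal structure exists and that (1) fails. The
elements of~$\Aut(\m)$ define symmetries of~$D_0$ that fix the identity, so
they preserve~$b$ up to scale. By Theorems \ref{thm:main}
and~\ref{thm:flat}, a graded Levi factor of $\g=\g(\m)$ lies in~$\g_0$.
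Hence $\g_1=[E,\g_1]$ lies in $\fn=[\g,\fr]$.

Now $\fn\cap\g_0$ is an ideal of~$\g_0$ that consists of nilpotent
endomorphisms of the faithful, completely reducible module~$\m$. By Engel's
theorem it kills every irreducible summand, so it vanishes. Thus
$[\g_1,\g_{-1}]=0$, which means that $\g_1=0$.

Conversely, case~(1) is covered by \cite{Nurowski} and~\cite{Bryant}. For
case~(2) we use the following special case of the theorem of
Morimoto~\cite{Morimoto} and \v Cap~\cite{Cap}. Suppose that $\g_1=0$ and
that the image of the Lie algebra differential
\[
\partial:\Hom(\m,\g)\longrightarrow\Hom(\textstyle\bigwedge^2\m,\g)
\]
has a graded $\Aut(\m)$-invariant complement. Then the graded frame bundle
of any plane field with symbol~$\m$ carries a canonical Cartan connection
with values in $\m\oplus\g_0$, normalized by requiring its curvature to lie
in that complement.

Here the complement exists by complete reducibility. The $\m$-component of
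the connection is an $\Aut(\m)$-structure on the manifold, and hence it
defines a conformal structure. The $\g_0$-component is an affine
connection. The construction starts from any graded frame and solves
finitely many linear algebraic systems with constant coefficients. Such a
frame can be chosen locally as a smooth function of a finite jet of~$D$,
since the graded brackets isomorphic to that of~$\m$ form a submanifold. So
the conformal structure is natural.
\end{proof}

\begin{remark}[Symmetries of second order]
The two exceptional symbols can also be recognized from their flat models.
Suppose that the symmetries of~$D_0$ preserve a conformal structure and
that some nonzero infinitesimal symmetry has vanishing $1$-jet at a point.
A homothety is determined by its $1$-jet, so $\m\simeq\m(k,V)$ by
Theorem~\ref{thm:flat}. For $\g=\g(k,V)$, the algebra~$\p$ acts faithfully
on~$\g/\p$. By Proposition~\ref{prop:prolongation}, the symbol must be
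exceptional.
\end{remark}

\begin{remark}[What remains]\label{rem:scope}
When $\Aut(\m)$ is not reductive, Theorem~\ref{thm:main} still applies, but
we have not determined which homothetic models extend naturally to curved
plane fields. Also, the conformal structures considered here live on the
same manifold as the plane field. Constructions on an auxiliary bundle or a
quotient, such as those in~\cite{Nurowski} for ordinary differential
equations of second and third order, pose a separate classification
problem.
\end{remark}

\end{document}
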